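# A dynamic approximation scheme for clustering to minimize the sum of radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clients enter and leave a metric space, and we must keep them covered by balls centered at facilities, paying an opening cost plus the radius for each ball. In doubling dimension $\kappa$, Henzinger, Leniowski and Mathieu maintain an $O(2^{2\kappa})$-approximate solution with logarithmic update time. We give a deterministic data structure that maintains a $(1+\varepsilon)$-approximate solution. For fixed $\varepsilon$, its worst-case update time is still logarithmic, and still singly exponential in $\kappa$. As a consequence, the static problem has a polynomial-time approximation scheme in arbitrary metrics.

## 1 Introduction

A clustering groups nearby objects together, and one way to judge it is to add up the radii of its clusters. To rule out the clustering into singletons, one either charges for every center or allows at most $k$ centers. This paper is about the version with opening costs.

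For that version, the primal-dual algorithm of Charikar and Panigrahy [6] is a 3-approximation in arbitrary metrics. With $k$ centers, the best known polynomial-time ratio is $3+\varepsilon$ [4]. Gibson et al. [7] obtain ratio $1+\varepsilon$ in quasi-polynomial time, and Bandyapadhyay and Varadarajan [1] give related results for powers of the radii. Banerjee et al. [2] give a polynomial-time approximation scheme (PTAS) for $k$ centers in doubling and minor-free metrics. In arbitrary metrics, Grandoni, Gupta and Yadav [9] give a scheme whose running time is exponential in $k$, and Ravichandran and Reyzin [17] solve stable instances exactly.

Less is known when clients arrive and depart. Dynamic set cover algorithms [10] apply, but their ratios grow with the number of clients or with the number of balls containing a client. Henzinger, Leniowski and Mathieu [11] designed a data structure for doubling metrics, which was later adapted to facility location [8]. For $k$ centers in arbitrary metrics, Bateni et al. [3] maintain a $(13.008+\varepsilon)$-approximation against an oblivious adversary. Their amortized update time is $k^{O(1/\varepsilon)}$ times the logarithm of the aspect ratio.

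We study the *dynamic sum-of-radii clustering problem* of [11]. We are given a metric space $(V,d)$ of diameter $W$ and a finite set $F\subseteq V$ of *facilities*, with opening costs $f_j\ge f_{\min}>0$. A closed ball $b=B(j_b,t_b)$ with $j_b\in F$ has *cost* $w(b)=f_{j_b}+t_b$. A set $C\subseteq V$ of *live clients*, initially empty, changes by insertions and deletions. A *solution* is a list of balls covering $C$, and $\mathrm{OPT}$ is the least total cost of a solution. A facility listed twice is paid for twice, which does not affect $\mathrm{OPT}$. A *cost query* asks for the cost of the maintained solution, and a *solution query* asks for its balls.

We are also given an integer $\kappa\ge1$ bounding the *doubling dimension*: each ball of $V$ is covered by $2^\kappa$ balls of half its radius. Arithmetic operations and distance evaluations take unit time. Write $L=\log_2(2+W/f_{\min})$. The main theorem of [11] gives ratio $O(2^{2\kappa})$, update time $O(2^{6\kappa}L)$, and time $O(sL)$ to report a solution with $s$ balls. We know of no later improvement for this problem.

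**Theorem 1.** *For every $0<\varepsilon\le1$ there is a deterministic algorithm for dynamic sum-of-radii clustering that maintains a solution of cost at most $(1+\varepsilon)\mathrm{OPT}$, with worst-case update time $2^{O(\kappa/\varepsilon^3)}L$. A cost query takes constant time, and a solution query returning $s$ balls takes time $O(1+s)$. Preprocessing takes time $2^{O(\kappa+1/\varepsilon)}|F|^2L$.*

The constant in the exponent is much larger than 6. However, the first step of the proof already removes the dimension from the ratio within the update time of [11].

**Theorem 2.** *There is a deterministic algorithm whose ratio is an absolute constant, independent of $\kappa$, with worst-case update time $O(2^{6\kappa}L)$ and the query times of Theorem 1.*

Every $n$-point metric has doubling dimension at most $\lceil\log_2 n\rceil$. The algorithm of Theorem 1 therefore also improves the static ratio of 3.

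**Corollary 3.** *In an arbitrary $n$-point metric with nonnegative opening costs, a $(1+\varepsilon)$-approximate solution can be computed deterministically in time $n^{O(1/\varepsilon^2)}$ times a polynomial in the input length.*

We make no claim about the version with $k$ centers.

Exponential dependence on $\kappa$ is necessary if a new client is accessible only through its distances to facilities and earlier clients. Take $2^{\kappa-1}$ facilities of cost 1 at a common large distance from each other, and attach a potential client to each by an edge of length 1. Serving the first client at bounded ratio requires finding its facility, which can take $2^{\kappa-1}-1$ distance evaluations.

Theorem 1 rests on a structural property (Theorem 12). We define a small family of hierarchical partitions that depend on the live clients. For at least one of them, optimizing each cell separately, from the bottom up, loses only a factor $1+\varepsilon$. The ratio between consecutive scales of these partitions depends on $\varepsilon$ but not on $\kappa$.

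The algorithm has a preprocessing phase (Section 2) and two dynamic layers. The first layer (Section 3) proves Theorem 2 and maintains *masses*, which estimate the cost of covering each neighborhood. The second layer uses the masses to form cells (Section 4) and keeps the cells optimized (Section 5).

The main contribution is the partition. Consider an optimal ball of cost $w$ and a scale $R\ge10w$. Unless an optimal ball of cost $\Omega(R)$ is nearby, the mass around our ball lies between $\Omega(w)$ and $O(R)$. A partition guided by the masses then cuts the ball into $1+O(\sqrt{w/R})$ pieces on average, in any dimension. Cells are assembled from smaller cells, so an update affects only a few cells at each scale.

Several tools come from earlier work. The hierarchy of cheap, well-separated facilities and the bottom-up recurrence extend [11], and point location follows [15]. The first layer combines the dual argument of [6] with the rescaling used to prove Frostman's lemma. Paying for a ball once in each cell that it meets is the approach of [1]. Partitions whose quality depends on the local growth of a measure appear in [16]. We also use shifting [12], rounding with shared randomness [14], and small min-wise families [13].

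## 2 Preprocessing phase

### 2.1 Scales and nets of facilities

Rescale so that $f_{\min}=1$. Every ball then costs at least 1, and $\mathrm{OPT}\le1+W$. All constants hidden by $O(\cdot)$ are absolute.

Let $G=128$ and $K=G^h$. We take $h=1$ for Theorem 2, and $h=\lceil c/\varepsilon\rceil$ with $c$ a large constant for Theorem 1. Let $R^*$ be the least power of $G$ that is at least $10(1+W)$. The *scales* are $1,G,G^2,\dots,KR^*/G$.

> For each power of two $R$ between $1/K$ and the largest scale:
> - Scan $F$ by nondecreasing opening cost. Put a facility in $N_R$ if it is at distance more than $R$ from all facilities already in $N_R$.
> - For each $j\in F$, record a facility $\pi_R(j)\in N_R$ that is within distance $R$ of $j$ and costs at most $f_j$.
> - Let $J_R=\{j\in N_R: f_j\le R\}$.

A *node of scale $R$* is a pair $\langle j,R\rangle$ with $R$ a scale and $j\in J_R$. It is located at $j$. Below the largest scale, its *parent* is $\langle\pi_{GR}(j),GR\rangle$. A node of scale $R$ is within $R$ of its children and within $1.01R$ of all its descendants. Each scale $R\ge R^*$ has exactly one node.

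**Lemma 4 (Packing).** *For an integer $a\ge0$, a ball of radius $2^aR$ contains at most $2^{(a+1)\kappa}$ points with pairwise distances greater than $R$.*

*Proof.* Cover the ball by $2^{(a+1)\kappa}$ balls of radius $R/2$. Each contains at most one of the points. ∎

Let $\Lambda=2^{7\kappa}$. By Lemma 4, we can greedily give each node $v$ a color $\chi(v)\in\{1,\dots,\Lambda\}$ so that distinct nodes of scale $R$ within distance $64R$ have different colors.

### 2.2 Locating clients

The *entry scale* $e(p)$ of a point $p$ is the least scale $R$ that has a node within $1.1R$ of $p$. The nearest node of that scale is the *home* of $p$. Ties are always broken by a fixed rule.

**Lemma 5.** *Let $p\in V$.*

1. *Every scale $R\ge e(p)$ has a node within $1.1R$ of $p$.*
2. *If $p\in b$ and $w(b)\le R/10$ for a scale $R$, then $e(p)\le R$. Every ball containing $p$ costs more than $e(p)/(10G)$.*
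3. *In total time $O(2^{5\kappa}(L+h))$ we can list, for all scales $R$, the nodes of scale $R$ within $4R$ of $p$. With $50R$ in place of $4R$, the time is $2^{O(\kappa)}(L+h)$.*

*Proof.* For (1), pass to parents and use $1.1R+GR\le1.1GR$.

For (2), the node $\langle\pi_R(j_b),R\rangle$ is within $1.1R$ of $p$. The second assertion follows by taking $R=e(p)/G$, and is trivial when $e(p)=1$.

For (3), fix $a\in\{4,50\}$ and compute $J_R\cap B(p,aR)$ for the powers of two $R\ge1$ in decreasing order. If $j$ is in this set, then $\pi_{2R}(j)$ is in the preceding set, since $aR+2R\le2aR$. By Lemma 4, each facility has at most $2^{2\kappa}$ preimages in $J_R$ under $\pi_{2R}$, and these can be stored in advance. The sets have size at most $2^{3\kappa}$ for $a=4$, and at most $\Lambda$ for $a=50$. ∎

### 2.3 A small family of orders

We need a weak form of Indyk's theorem [13], and include its proof.

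**Lemma 6.** *A set of size $U$ has an explicit family of at most $(2U)^5$ linear orders with the following property. For every nonempty subset $T$ and element $t\notin T$, a uniformly random order of the family puts $t$ before all of $T$ with probability at most $5/|T|$.*

*Proof.* Embed the set in $\mathbb Z_Q$ for a prime $Q\in[U,2U]$. Each polynomial $\phi$ of degree at most 4 defines an order: sort by the value of $\phi$ in $\{0,\dots,Q-1\}$. For random $\phi$, these values are uniform and 5-wise independent.

Let $n=|T|$ and condition on $\phi(t)=a$. The number $Y$ of elements $s\in T$ with $\phi(s)<a$ is a sum of 4-wise independent indicators, with mean $\mu=na/Q$. Hence $\mathbb E(Y-\mu)^4\le\mu+3\mu^2$, and $\Pr[Y=0]\le\min(1,4/\mu^2)$. The element $t$ comes first only if $Y=0$. Averaging over $a$ bounds the probability by
$$\frac1Q+\int_0^\infty\min\Big(1,\frac4{n^2z^2}\Big)\,dz=\frac1Q+\frac4n\le\frac5n.\qquad∎$$

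## 3 Masses and a constant-factor solution

### 3.1 Construction of the masses

Each node $v$ receives a *mass* $m(v)$ and a set of balls $S(v)$.

> For each scale $R$, in increasing order, and for the nodes $v$ of that scale:
> - The *sources* are the nodes of scale $R/G$, with their masses, and the live clients $p$ with $e(p)=R$, each with mass $R$.
> - The *window* of $v$ is the set of sources within $1.2R$ of $v$. Its total mass is the *load* $\lambda(v)$.
> - The node $v$ is *heavy* if $\lambda(v)\ge R$. It is *blocked* if a heavy node of scale $R$, possibly $v$ itself, is within $2.2R$ of $v$.
> - *Select* any maximal set of heavy nodes with pairwise distances greater than $2.7R$.
> - If $v$ is selected, set $m(v)=R$ and $S(v)=\{B(v,6R)\}$.
> - If $v$ is blocked but not selected, set $m(v)=0$ and $S(v)=\emptyset$.
> - If $v$ is not blocked, set $m(v)=\sum_u m(u)$ and $S(v)=\bigcup_u S(u)$, over the children $u$ of $v$.

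**Lemma 7 (Covering).** *A node $v$ of scale $R$ has $m(v)\le R$, and $S(v)$ costs at most $7m(v)$. The sets $S(v)$ of scale $R$ together cover all live clients $p$ with $e(p)\le R$.*

*Proof.* An unblocked node is not heavy, and its children lie in its window. This gives $m(v)\le R$. The cost bound follows by induction, because a node of scale $R$ has opening cost at most $R$.

Every blocked node is within $4.9R$ of a selected node, so any client within $1.1R$ of a blocked node is covered. If $e(p)=R$, the home of $p$ is heavy, so $p$ is covered. If $e(p)<R$, then by induction $p$ lies in a ball of $S(u)$ for some node $u$ of scale $R/G$. Let $v$ be the parent of $u$. If $v$ is not blocked, that ball is in $S(v)$. If $v$ is blocked, use $d(p,v)\le6R/G+1.01R\le1.1R$. ∎

For a function $y$ on $C$, write $y(b)=\sum_{p\in C\cap b}y(p)$.

**Lemma 8 (Dual solution).** *For the nodes $v$ of scale $R$ there are functions $y_v:C\to\mathbb R_{\ge0}$ such that $y_v$ has total $m(v)$ and is supported within $1.25R$ of $v$. Their sum $Y_R$ satisfies $Y_R(b)\le10G\,w(b)$ for every ball $b$ with $w(b)\le R/10$.*

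*Proof.* We use induction on $R$. For a client source $p$, let $y_p$ put weight $R$ on $p$. Every source $s$ now has a function $y_s$ whose total is its mass, supported within $1.25R/G<0.01R$ of $s$.

For selected $v$, let $y_v$ be $R/\lambda(v)$ times the sum of $y_s$ over its window. For other blocked $v$, let $y_v=0$. For unblocked $v$, let $y_v$ be the sum of $y_u$ over its children. The totals and supports are as claimed.

The windows of selected nodes are disjoint. Also, a node in the window of a heavy node has a blocked parent. So each source is used at most once, with coefficient at most 1, and
$$Y_R\le\sum_s y_s\quad\text{pointwise.}\tag{1}$$

If $w(b)\le R/(10G)$, then $b$ contains no client source, by Lemma 5. Thus $Y_R(b)\le Y_{R/G}(b)$, and the induction hypothesis applies.

Otherwise it suffices to show that $Y_R(b)\le R$. Let $v=\langle\pi_R(j_b),R\rangle$. Every source with $y_s(b)>0$ is within $0.01R+0.1R+R$ of $v$, so it lies in the window of $v$. If $v$ is not heavy, (1) gives $Y_R(b)\le\lambda(v)<R$. If $v$ is heavy, every node among these sources has a blocked parent, so only selected nodes put weight on $b$. Two such nodes would be within $1.25R+0.2R+1.25R=2.7R$ of each other. Hence there is at most one, and $Y_R(b)\le R$. ∎

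The functions $y_v$ are used only in the analysis.

### 3.2 Maintaining the masses

*Proof of Theorem 2.* Let $v^*$ be the node of scale $R^*$. By Lemma 7, $S(v^*)$ covers $C$ at cost at most $7m(v^*)$. Every ball of an optimal solution costs at most $R^*/10$. Summing Lemma 8 over these balls gives $m(v^*)\le10G\cdot\mathrm{OPT}$. The ratio is therefore at most $70G$.

Each node stores its load, its status, its mass and the cost of $S(v)$. It also stores the total mass and cost of its children, and a linked list of its children of positive mass. The nodes of its scale within $2.7R$ are listed in advance.

When $p$ is inserted or deleted, we process the scales upward. We claim that **at scale $R$, only nodes within $4R$ of $p$ change**. By induction, the changed sources are $p$ and nodes within $4R/G<0.04R$ of $p$. So loads and heaviness change only within $1.24R$ of $p$, blocking only within $3.44R$, and data about children only within $1.04R$.

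To repair the selected set, first remove the nodes that are no longer heavy. A heavy node that now has no selected node within $2.7R$ is either newly heavy or within $2.7R$ of a removed node. It is therefore within $3.94R$ of $p$. One greedy pass over the nodes within $4R$ of $p$ restores maximality, which proves the claim.

Lemma 5 finds these nodes, and there are at most $2^{3\kappa}$ of them per scale. Each examines $O(2^{3\kappa})$ changed sources and neighbors. The update time is $O(2^{6\kappa}(L+h))$.

For solution queries, each node of positive mass keeps a *shortcut*. It points to the node itself if the node is selected or has at least two children of positive mass. Otherwise it equals the shortcut of the only such child. Shortcuts are refreshed in the same upward pass. In a traversal from $v^*$ along shortcuts, each node reached outputs a ball or branches, so the traversal takes time $O(1+s)$. ∎

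## 4 Hierarchical decomposition of the clients into cells

In this section, fix the live clients and any outcome of the construction of Section 3.1.

### 4.1 Cells and areas

Let $\Gamma=\Lambda K^2$. A *token* is an element of $\{1,\dots,\Lambda\}\times\{1,\dots,400\Gamma\}$. A *seed* consists of an offset $\theta\in\{0,\dots,h-1\}$ and an order $\sigma$ on the tokens from Lemma 6. There are $2^{O(\kappa+h)}$ seeds. The masses do not depend on the seed.

Fix a seed. The scales of the form $G^\theta K^i$ are *active*. Exactly one of them is at least $R^*$, and we call its node the *root*. Write $z_+=\max(z,0)$.

> For each active scale $R$, with $r=R/K$:
> - The *items* are the nodes of scale $r$ (none if $r<1$) and the live clients $p$ with $r<e(p)\le R$.
> - Each node $v$ of scale $R$ gives each item $q$ all tokens $(\chi(v),i)$ with
> $$1\le i\le\Gamma\cdot\frac{m(v)}R\cdot\Big(20-\frac{d(q,v)}R\Big)_+^2.$$
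> Let $T(q)$ be the set of tokens that $q$ receives.
> - If $T(q)\neq\emptyset$, then $q$ joins the *cell* of the node that gave it its first token in the order $\sigma$. Otherwise $q$ joins the cell of the nearest node of scale $R$.

The nodes that give tokens to $q$ are within $40R$ of each other. They have different colors, so the rule is well defined. Every item has a node of scale $R$ within $1.1R$, so in both cases the cell of $v$ lies in $B(v,20R)$.

The *area* $A(v)$ consists of the clients in the cell of $v$ and the areas of the nodes in that cell. Since $20R+21r\le21R$, induction gives $A(v)\subseteq B(v,21R)$. The area of the root is $C$.

### 4.2 The restricted problem

A *penalty instance* consists of facilities with opening costs and items with penalties in $[0,\infty]$. The *value* of a set of balls is its cost plus the penalties of the items that it leaves uncovered.

> For each node $v$ of an active scale $R$, bottom-up, let $x(v)$ be the optimal value of the following penalty instance, where $r=R/K$:
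> - The items are those in the cell of $v$. A client has penalty $\infty$, and a node $u$ has penalty $x(u)$.
> - The facilities are those of $N_r\cap B(v,21R)$, and $j$ has opening cost $f_j+21r$.

**Lemma 9.** *We have $x(v)\le22R$, and $A(v)$ has a cover of cost $x(v)$.*

*Proof.* The ball of radius $20R+r$ around $\pi_r(v)$ contains the cell. In the penalty instance it costs at most $21R+22r\le22R$.

For the cover, take an optimal solution of the penalty instance and enlarge each radius by $21r$. The added opening cost pays for this. An enlarged ball contains $A(u)$ for every node $u$ of the cell that the original ball contained. For each uncovered node $u$ of the cell, recursively add a cover of $A(u)$ of cost $x(u)$. ∎

### 4.3 Cost of the restricted solution

Fix an optimal solution $S^*$. For a point $q$ and a ball $b$, define the *gap* $g(q,b)=(d(q,j_b)-t_b)_+$. It satisfies $g(q,b)\le d(q,q')+g(q',b)$.

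For $b\in S^*$, let $R(b)$ be the least active scale $R$ with $w(b)\le R/10$, and let $r(b)=R(b)/K$. Then
$$r(b)/10<w(b)\le R(b)/10.\tag{2}$$
At the lowest active scale, the left inequality holds because $r(b)<1\le w(b)$.

A node $v$ of an active scale $R$ is *exposed* if no $b\in S^*$ has both $w(b)>R/10$ and $g(v,b)\le50R$. A ball $b\in S^*$ *hits* a node $v$ of scale $R(b)$ if the cell of $v$ contains an item $q$ with $g(q,b)\le50r(b)$. Let $Z_b$ be the number of exposed nodes that $b$ hits.

**Lemma 10.** *For every seed, $x(\mathrm{root})\le\sum_{b\in S^*}Z_b\,\big(w(b)+72r(b)\big)$.*

*Proof.* Let $v$ be an exposed node of scale $R$, and let $r=R/K$. For each $b$ that hits $v$, open the ball of radius $t_b+51r$ around $\pi_r(j_b)$. Its center is within $20R+0.1R+51r\le21R$ of $v$, so it is available in the penalty instance of $v$. It costs at most $w(b)+72r$ there, and it contains every item $q$ with $g(q,b)\le50r$.

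Let $q$ be an item of the cell that is not an exposed node. Some $b\in S^*$ has $w(b)>r/10$ and $g(q,b)\le50r$. If $q$ is a node, this holds by definition. If $q$ is a client, then $e(q)\ge Gr$, and by Lemma 5 any ball of $S^*$ containing $q$ will do.

Now $g(v,b)\le20R+50r\le50R$. Since $v$ is exposed, $w(b)\le R/10$. Thus $R(b)=R$, the ball $b$ hits $v$, and $q$ is covered. We conclude that
$$x(v)\le\sum_{b\text{ hits }v}\big(w(b)+72r\big)+\sum_{u\text{ exposed, in the cell of }v}x(u).$$
The root is exposed, and each node lies in at most one cell. Expanding this inequality from the root proves the lemma. ∎

The next lemma is the reason for letting the masses guide the partition.

**Lemma 11.** *For every offset $\theta$ and every $b\in S^*$, a uniformly random $\sigma$ gives*
$$\mathbb E[Z_b]\le1+O\Big(\sqrt{w(b)/R(b)}\Big).$$

*Proof.* Write $j=j_b$, $w=w(b)$, $R=R(b)$, $r=r(b)$ and $\delta=(w+50r)/R$. By (2) and $K\ge128$, we have $\delta<1/2$, $\delta\le501w/R$ and $1/K<10w/R$.

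Call an item $q$ for the scale $R$ *close* if $g(q,b)\le50r$. Close items are within $\delta R$ of $j$. We may assume that one exists, since otherwise $Z_b=0$. Let $X$ be the set of nodes of scale $R$ within $21R$ of $j$. It contains every node that $b$ hits and every node that gives a token to a close item. Its nodes have distinct colors, so $|X|\le\Lambda$. Put $\mu_v=m(v)/R$.

Let $S'=\{b'\in S^*:g(j,b')\le23R\}$. If some $b'\in S'$ costs more than $R/10$, then $g(v,b')\le44R$ for all $v\in X$. In that case no node of $X$ is exposed, and $Z_b=0$. So assume that all balls of $S'$ cost at most $R/10$.

*Upper bound on the mass.* The balls of $S'$ lie in $B(j,23.2R)$, which costs at most $24R$. By optimality of $S^*$, their total cost is at most $24R$. For $v\in X$, the support of $y_v$ is within $22.25R$ of $j$, so $S'$ covers it. Lemma 8 gives
$$M:=\sum_{v\in X}\mu_v\le\frac1R\sum_{b'\in S'}Y_R(b')\le240G.\tag{3}$$

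*Lower bound on the mass.* By Lemmas 5 and 7, the sets $S(v)$ of scale $R$ cover $C\cap b$. If a ball of $S(v)$ meets $b$, then $d(j,v)\le0.1R+6R+1.01R\le8R$. Replacing $b$ by these balls cannot improve $S^*$, so $w\le7\sum_{d(j,v)\le8R}m(v)$.

Define $a_v=(20-\delta-d(j,v)/R)_+$. This is at least 11 when $d(j,v)\le8R$. Hence
$$D:=\sum_{v\in X}\mu_va_v^2\ge17w/R>1/K.\tag{4}$$

*Counting cells.* Let $T^-$ and $T^+$ be the intersection and the union of the sets $T(q)$ over the close items $q$. Neither depends on $\sigma$. For close $q$ and $v\in X$,
$$a_v\le(20-d(q,v)/R)_+\le a_v+2\delta.$$
Rounding loses at most one token per node, and $\Gamma D\ge\Lambda K$ by (4). Therefore
$$|T^-|\ge\Gamma D-\Lambda\ge\Gamma D/2>0.$$
By the Cauchy–Schwarz inequality,
$$|T^+|\le\Gamma\sum_{v\in X}\mu_v(a_v+2\delta)^2\le\Gamma\big(D+4\delta\sqrt{MD}+4\delta^2M\big).$$

The first token of a close item determines its cell, because the colors in $X$ are distinct. That token is either the first token of $T^-$, or a token of $T^+\setminus T^-$ that precedes all of $T^-$. By Lemma 6,
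$$\mathbb E[Z_b]\le1+5\,\frac{|T^+|-|T^-|}{|T^-|}\le1+40\delta\sqrt{\frac MD}+40\delta^2\frac MD+\frac{10}K.$$
By (3) and (4), $M/D=O(R/w)$. Since $\delta$ and $1/K$ are $O(w/R)$, and $w/R\le1$, the lemma follows. ∎

We can now state the structural result.

**Theorem 12.** *For every set of live clients and every outcome of the construction of Section 3.1, some seed satisfies $x(\mathrm{root})\le(1+O(1/h))\,\mathrm{OPT}$.*

*Proof.* For fixed $\theta$, Lemmas 10 and 11 give
$$\mathbb E_\sigma[x(\mathrm{root})]\le\sum_{b\in S^*}w(b)\left(1+O\left(\sqrt{\frac{w(b)}{R(b)}}+\frac{r(b)}{w(b)}\right)\right).$$
Fix $b$, and let $R_0$ be the least scale with $w(b)\le R_0/10$. Then $R_0<10G\,w(b)$. As $\theta$ varies, $R(b)$ takes each value $R_0G^i$ with $0\le i<h$ exactly once. For that value, the two error terms are at most $G^{-i/2}$ and $10G^{i+1-h}$. Both sum to $O(1)$ over $i$. So the average of $x(\mathrm{root})$ over all seeds is at most $(1+O(1/h))\mathrm{OPT}$. ∎

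## 5 Data structure

### 5.1 Solving the offline problem in one cell

By Lemma 9, an optimal solution in a cell has $O(K)$ balls. Enumerating them would take time doubly exponential in $1/\varepsilon$. We instead use the recursion of Gibson et al. [7] with the partition of [5]. The partition uses only a few centers, which we find from the penalties. A similar reduction of the number of centers, also derandomized with [13], is used for stable instances in [17].

**Lemma 13.** *Let $n,H\ge2$. Suppose that a penalty instance has at most $n$ items and facilities, opening costs at least 1, and optimal value at most $H$. Then it can be solved exactly in deterministic time $n^{O(\log^2H)}$.*

*Proof.* We only need the at most $n^2$ balls whose radius is the distance from their center to an item. The following procedure takes a set $P$ of items and a bound $M\le H$.

> $\mathrm{Solve}(P,M)$: if $M<1$, return $\emptyset$. Otherwise let $\tau=M/100$ and try all of the choices below.
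> 1. Choose a set $B_1$ of at most 100 balls. Let $P_1$ be the items of $P$ that it leaves uncovered.
> 2. Call a ball *profitable* if its cost is at most $\tau$ and is less than the total penalty of the items of $P_1$ in it. Greedily compute a maximal set $Z$ of centers of profitable balls with pairwise distances greater than $4\tau$.
> 3. Choose an order on $Z$ from Lemma 6 and a radius $\rho\in[5\tau,10\tau]$. Assign each item of $P_1$ to the first $z\in Z$ within distance $\rho$, if there is one.
> 4. Choose a set $B_2$ of at most $240(1+\ln H)$ balls. Let $P_z$ be the items assigned to $z$ that $B_2$ leaves uncovered. Form the candidate $B_1\cup B_2\cup\bigcup_{z\in Z}\mathrm{Solve}(P_z,M/2)$.
>
> Return a candidate of least value.

Only $O(n^2)$ values of $\rho$ behave differently. Each call therefore makes $n^{O(\log H)}$ recursive calls. The depth is $O(\log H)$, which gives the time bound.

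We show by induction that the output is optimal whenever the optimal value for $P$ is at most $M$. For $M<1$ this holds because no ball is affordable. Otherwise, let $S$ be an optimal solution with the fewest balls. Let $B_1$ consist of its balls of cost more than $\tau$, and let $S_1=S\setminus B_1$.

Every ball of $S_1$ is profitable, or it could be dropped. Its center is thus within $4\tau$ of $Z$, so all its items in $P_1$ get assigned. Conversely, every profitable ball shares an item with a ball of $S_1$, or adding it would improve $S$. So each $z\in Z$ is within $2\tau$ of the center of a ball of $S_1$. No ball serves two points of $Z$ in this way, and hence $|Z|\le|S_1|\le H$.

Call $b\in S_1$ *split* if its items in $P_1$ are assigned to more than one center. Choose the order and $\rho$ independently and uniformly. List $Z$ as $z_1,z_2,\dots$ by distance from $j_b$. Among the centers within $\rho+t_b$ of $j_b$, let $z_i$ be the first in the random order. Then $z_i$ precedes $z_1,\dots,z_{i-1}$. If $b$ is split, we also have $|d(j_b,z_i)-\rho|\le t_b$, since otherwise $z_i$ receives all its items. Therefore
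$$\Pr[b\text{ is split}]\le\frac{2t_b}{5\tau}\Big(1+\sum_{i=2}^{|Z|}\frac5{i-1}\Big)\le\frac{2t_b}{5\tau}(6+5\ln H).$$
The radii in $S_1$ sum to at most $100\tau$. So some choice in step 3 splits at most $240(1+\ln H)$ balls. Let $B_2$ consist of these balls.

Among the items left uncovered by $B_1\cup B_2$, each remaining ball of $S$ covers items of at most one set $P_z$, and no unassigned item. Replacing the remaining balls by optimal solutions for the sets $P_z$ therefore does not increase the value. Finally, $B(z,\rho)$ covers $P_z$ and costs at most $11\tau\le M/2$. By induction the recursive calls return optimal solutions, so this candidate is optimal. ∎

### 5.2 The dynamic data structure

*Proof of Theorem 1.* We first bound the number of clients in a cell, and then describe updates and queries.

**Proxies.** Each node of scale $R$ keeps a list of *proxies*. These are points with that home, at pairwise distances greater than $R/(10GK)$. An arriving client attaches to a proxy of its home within that distance, or becomes a new proxy if there is none. A proxy is deleted when no live client remains attached to it. By Lemma 4, each list has length $K^{O(\kappa)}$. A client update causes at most one proxy update.

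A client and its proxy have the same entry scale. By Lemma 5, if a ball $b$ contains either of them, their distance is at most $w(b)/K$. Enlarging each ball $b$ by $w(b)/K$ thus turns a cover of the clients into a cover of the proxies, and conversely. We run everything on the proxies and enlarge the reported balls, losing a factor of at most $(1+1/K)^2$. From now on, the clients are the proxies.

**Stored information.** We keep one copy of the structure of Section 3. For each seed and each node $v$ of an active scale, we keep a *record* containing:

- the value $x(v)$ and an optimal set of balls for the cell;
- the uncovered nodes of the cell that have positive value;
- a shortcut, which points to $v$ unless the record has no ball and lists exactly one node, in which case it equals that node's shortcut.

Initially all values are zero. For each node $v$ of scale $R$, we precompute the set $N_{R/K}\cap B(v,21R)$ and the nodes within $64R$ of $v$ whose scale is in $[R/K,R]$. Together with Section 2, this takes time $2^{O(\kappa+h)}|F|^2L$.

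**Rebuilding a record.** Every item within $20R$ of $v$ is one of the precomputed nodes or has its home among them. By Lemma 4, there are $K^{O(\kappa)}$ such items and $K^{O(\kappa)}$ available facilities. The cell of such an item depends only on nodes within $40R$ of $v$. We can therefore construct the penalty instance of $v$ in time $K^{O(\kappa)}$.

Divide all its distances, costs and penalties by $21r$. The opening costs become at least 1, and by Lemma 9 the optimal value becomes at most $2K$. Lemma 13 solves the instance in time
$$K^{O(\kappa\log^2K)}=2^{O(\kappa h^3)}.$$

**Updates.** When $p$ is inserted or deleted, we first update the masses. Then, for each seed, we go up the active scales. At scale $R$ we rebuild the records of the at most $\Lambda$ nodes within $50R$ of $p$, which Lemma 5 finds.

To see that this suffices, note that a record can be affected only by three kinds of item:

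- the client $p$ itself;
- a node of scale $r$ whose record was rebuilt, which is within $50r$ of $p$;
- an item whose tokens changed, which is within $24R$ of $p$ because masses of scale $R$ change only within $4R$ of $p$.

The old and new cells of all these items belong to nodes within $44R$ of $p$. All other records remain correct.

Finally, we store a seed that minimizes $x(\mathrm{root})$. There are $2^{O(\kappa+h)}$ seeds, each with $O(L)$ active scales. The worst-case update time is therefore $2^{O(\kappa h^3)}L=2^{O(\kappa/\varepsilon^3)}L$.

**Queries.** A solution query outputs the cover of Lemma 9 for the stored seed, enlarged to account for the proxies. Following shortcuts, this takes time $O(1+s)$, as in Section 3.2. A cost query returns the cost of that cover, which is $(1+1/K)\,x(\mathrm{root})$. By Theorem 12, this is at most
$$(1+1/K)^2\,(1+O(1/h))\,\mathrm{OPT}\le(1+\varepsilon)\,\mathrm{OPT}$$
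when the constant $c$ in $h=\lceil c/\varepsilon\rceil$ is large enough. ∎

*Proof of Corollary 3.* The case $\mathrm{OPT}=0$ can be recognized directly. Otherwise $\mathrm{OPT}\ge\eta$, where $\eta$ is the least positive distance or opening cost. Raise all zero opening costs to $\varepsilon\eta/n$. This increases the optimum by a factor of at most $1+\varepsilon$, and $L$ is then polynomial in the input length.

Set $\kappa=\lceil\log_2n\rceil$ and insert the clients one by one. There are $n^{O(1)}2^{O(h)}$ seeds. Each penalty instance has $O(n)$ items and facilities, so Lemma 13 solves it in time $n^{O(h^2)}$. Rescaling $\varepsilon$ by a constant completes the proof. ∎
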